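\documentclass[pra,onecolumn,aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}
\title{Zero-point energy and the ground state topology of binary condensates
in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantum fluctuations change the topology of a phase-separated
binary condensate in a harmonically trapped quasi-1D optical lattice. Starting
from the two-species Bose-Hubbard Hamiltonian, and without any decoupling
approximation, we derive the functional which fixes the ground state geometry
in the limit of a long cloud with large filling. In this limit mean-field
theory allows at most three domains, and fluctuations alter the geometry only
if the two tunneling amplitudes differ. For unequal amplitudes we obtain an
explicit range of interactions in which the mean-field ground state is a
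sandwich while the exact one is side-by-side, and another in which the reverse
holds. In very long clouds the position swapping of the species becomes
continuous, and ground states with five and seven domains appear.
\end{abstract}

\maketitle

\section{Introduction}

Bosonic atoms in optical lattices realize the Bose-Hubbard (BH) model with
adjustable parameters, and so permit controlled tests of many-body theory
beyond the mean field~\cite{jaksch,bloch}. With two species, a strong mutual
repulsion divides the cloud into domains, as observed in $^{85}$Rb-$^{87}$Rb
and Cs-Rb condensates~\cite{papp,mccarron}. In an elongated trap such a
two-component Bose-Einstein condensate (TBEC) usually has a
\textit{side-by-side} profile with two domains or a \textit{sandwich} profile
with three. In mean-field theory the choice results from a competition between
interface tension and buoyancy~\cite{ao,schaeybroeck}. For the continuum
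Gross-Pitaevskii functional, Goldman and Merlet~\cite{goldman_merlet},
extending Ref.~\cite{goldman_royo}, proved that nearly equal intraspecies
interactions lead to a weighted isoperimetric problem with a buoyancy term.

Suthar, Roy and Angom~\cite{suthar} reported that quantum fluctuations turn a
sandwich into a side-by-side profile in a quasi-1D lattice. Their evidence was
a numerical solution of the Hartree-Fock-Bogoliubov-Popov (HFB-Popov)
equations for two mixtures. Other effects of correlations on the geometry are
known. An approximate treatment of lattice mixtures with Mott plateaus gives
nested shells~\cite{ozaki}, and Monte Carlo profiles of trapped mixtures with
unequal masses can differ from the mean-field ones~\cite{cikojevic}.
Zero-point energy produces mixed bubbles near the miscibility
threshold~\cite{naidon,sturmer}. Closest to our mechanism is the prediction of
Edler \textit{et al.}~\cite{edler} that, in a three-component mixture, the
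Lee-Huang-Yang term can hold a bubble between the center and the surface of
the cloud. The rigorous Bogoliubov theories of Refs.~\cite{nam,michelangeli},
on the other hand, concern a fixed trap, with one species or a miscible
mixture. We know of no derivation from the many-body Hamiltonian of a
fluctuation driven change in the number of domains.

In this paper we give one, for a long cloud with large filling. We find the
exact ground state energy to the order at which walls, buoyancy and zero-point
energy compete, together with the density profile seen in a single
measurement. The result holds for all tunneling amplitudes, population ratios
and interspecies repulsions in the immiscible regime. It establishes a
transition of the kind reported in Ref.~\cite{suthar}, identifies unequal
tunneling as its cause in this limit, and yields geometries which mean-field
theory excludes. We do not study the excitation spectrum.

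Sec.~\ref{model} introduces the model and states the limit formula, which is
proved in Sec.~\ref{theory}. The ground state geometries are worked out in
Sec.~\ref{results}, and Sec.~\ref{conc} contains a summary.

\section{Quasi-1D optical lattice}
\label{model}

As in Ref.~\cite{suthar}, both species occupy the lowest band and feel the
same harmonic potential. With energies measured from the bottom of each band,
the Hamiltonian on the sites $j\in\mathbb Z$ is
\begin{equation}
\hat H=\hat T_1+\hat T_2+\sum_j\Big[\Omega j^2(\hat n_{1j}+\hat n_{2j})
+\sum_{i=1}^2\frac{U_{ii}}2\hat n_{ij}(\hat n_{ij}-1)
+U_{12}\hat n_{1j}\hat n_{2j}\Big],
\label{ham}
\end{equation}
where $\hat T_i=J_i\sum_j(\hat a_{i,j+1}-\hat a_{ij})^\dagger
(\hat a_{i,j+1}-\hat a_{ij})$. We label the species so that $0<J_1\le J_2$.
The ground state energy with $N_i$ atoms of species $i$ is $E_0$, and
$N=N_1+N_2$. The Thomas-Fermi chemical potential $\mu$, central filling $\nu$
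and radius $R$, and two interaction parameters $K$ and $b$, are defined by
\begin{equation}
U_{11}=\frac\mu\nu,\quad \Omega=\frac\mu{R^2},\quad N=\frac43\nu R,\quad
U_{12}=KU_{11},\quad U_{22}=\Big(1-\frac{2b}\nu\Big)U_{11}.
\end{equation}
We fix $J_1$, $J_2$, $\mu>0$, $K>1$ and real $b$, and take the limit
\begin{equation}
\nu,R\to\infty,\qquad \nu/R\to\kappa\in[0,\infty),\qquad
N_i/(\nu R)\to m_i>0 .
\label{limit}
\end{equation}
Here $m_1+m_2=M\equiv4/3$. A wall costs an energy of order $\nu$, whereas the
zero-point energy and the effect of $U_{22}-U_{11}$ are of order $R$. Thus
$\kappa$ measures the importance of the walls. The case $\kappa=0$ allows $R$
to grow arbitrarily faster than $\nu$.

Let $\rho(x)=\max(1-x^2,0)$, $\rho_j=\rho(j/R)$ and
$y_j=(n_{1j},n_{2j})/\nu$. Completing the square, we get
\begin{equation}
\hat{\mathcal H}\equiv\hat H-\mu\hat N+\frac{\mu\nu}2\sum_j\rho_j^2
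=\hat T_1+\hat T_2+\sum_j\hat V_j .
\end{equation}
For $|j|>R$ we have $V_j\ge0$. For $|j|\le R$ we have
$V_j=\nu\mu W_{\rho_j}(y_j)+w(y_j)$, with
\begin{subequations}
\begin{align}
W_r(y)&=\tfrac12(y_1+y_2-r)^2+(K-1)y_1y_2,\\
w(y)&=-\tfrac12\mu(y_1+y_2)-b\mu y_2(y_2-1/\nu).
\end{align}
\end{subequations}
The zeros of $W_r$ are the two wells $y^{(1)}=(r,0)$ and $y^{(2)}=(0,r)$.
Since $\sum_j\rho_j^2=16R/15+O(1/R)$, at the given atom numbers
$\hat H=\hat{\mathcal H}+\frac35\mu N+O(1)$.

The classical energy of a set $\Lambda$ of consecutive sites, in units of
$\nu$, is
\begin{equation}
E_\Lambda=\sum_{j,j+1\in\Lambda}\sum_iJ_i
\big(\sqrt{y_{i,j+1}}-\sqrt{y_{ij}}\big)^2
+\mu\sum_{j\in\Lambda}W_{\rho_j}(y_j).
\end{equation}
The wall tension $\sigma(r)$ is the infimum of $E_{\mathbb Z}$, with every
$\rho_j$ replaced by $r$, over sequences equal to $y^{(1)}$ far to the left
and to $y^{(2)}$ far to the right. It is positive for $r>0$, because such a
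sequence has either a site away from both wells or a bond joining their
neighborhoods. A sharp step gives $\sigma(r)\le(J_1+J_2)r$. Under the
rescaling $y\to ry$ the two terms of $E_{\mathbb Z}$ acquire factors $r$ and
$r^2$. Hence
\begin{equation}
\sigma(r)/r\ \text{is nondecreasing},\qquad
\sigma(r)/r^2\ \text{is nonincreasing},
\label{sigma}
\end{equation}
and $\sigma$ is continuous. We need no other information about it.

A geometry is specified by the region $A\subset[-1,1]$ filled by species 2.
Its density profile is $(0,\rho)$ on $A$ and $(\rho,0)$ elsewhere. Its walls
are its boundary points in $(-1,1)$, null sets being ignored. We put
$P(A)=\sum_{\rm walls}\sigma(\rho(x))$, with $P=\infty$ if the walls are not
locally finite. The bulk energy per site of species $i$ is
\begin{equation}
e_i(r)=-\mu rF(t_ir)-\delta_{i2}\,b\mu r^2,\qquad t_i=\frac\mu{2J_i},\qquad
F(t)=\frac{(1+t)\arctan\sqrt t-\sqrt t}{\pi t}.
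\end{equation}
The total bulk energy is
\begin{equation}
\mathcal B(A)=\int_{A^c}e_1(\rho)\,dx+\int_Ae_2(\rho)\,dx
={\rm const}+\mu\int_Ah(\rho)\rho\,dx,
\end{equation}
where
\begin{equation}
h(r)=G(r)-br,\qquad G(r)=F(t_1r)-F(t_2r).
\label{field}
\end{equation}
Finally, let $\mathcal F=\kappa P+\mathcal B$, with the first term omitted if
$\kappa=0$. It is to be minimized subject to $\int_A\rho\,dx=m_2$.

\textit{Result 1. In the limit (\ref{limit}),}
\begin{equation}
E_0=\tfrac35\mu N+R\min\mathcal F+o(R).
\label{main}
\end{equation}
\textit{Let all occupation numbers be measured in the ground state, and regard
$y_j$ as a step function of $x=j/R$. Its $L^1$ distance from the set of
profiles which minimize $\mathcal F$ tends to zero in probability. The same
statements hold for the mean-field ground state, with $F$ replaced by zero.}

By the mean-field ground state we mean the global minimizer of the energy of
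the coupled discrete nonlinear Schr\"odinger equations (DNLSEs). The exact
ground state is unique by the Perron-Frobenius theorem, and so has even
parity. An asymmetric geometry and its mirror image therefore occur with equal
probability. This is why we describe single measurements and not the mean
density.

\section{Ground state energy with quantum fluctuations}
\label{theory}

We prove Result 1 by matching lower and upper bounds. The lower bound combines
an average over sliding boxes, an idea due to Conlon, Lieb and
Yau~\cite{conlon}, with a discrete form of the wall counting used in the
theory of phase transitions~\cite{modica}.

\subsection{Single-component BEC in a finite window}
\label{single}

Consider one species on $\ell$ consecutive sites, with
$\hat T=J\sum_j\hat D_j^\dagger\hat D_j$ summed over the $\ell-1$ bonds and
$\hat D_j=\hat a_{j+1}-\hat a_j$. A symmetric matrix with nonnegative entries
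is bounded above by the diagonal matrix of its row sums. In the occupation
basis this gives
\[
\hat a_{j+1}^\dagger\hat a_j+{\rm h.c.}
\le\sqrt{\hat n_j(\hat n_{j+1}+1)}+\sqrt{\hat n_{j+1}(\hat n_j+1)}
\le2\sqrt{(\hat n_j+\tfrac12)(\hat n_{j+1}+\tfrac12)} .
\]
Since $0\le\sqrt{n+1/2}-\sqrt n\le1/\sqrt2$, for $0<\eta<1$ we obtain
\begin{equation}
\hat D_j^\dagger\hat D_j\ge
(1-\eta)\big(\sqrt{\hat n_{j+1}}-\sqrt{\hat n_j}\big)^2-2/\eta .
\label{kin}
\end{equation}

We also need the Bogoliubov lower bound. Put $\hat\xi_j=\hat n_j-\bar n$ and
$\hat Q=\sum_j\hat\xi_j^2$. For $\bar n\to\infty$ at fixed $\ell$, uniformly
for $g$ in compact subsets of $(0,\infty)$,
\begin{equation}
\hat L\equiv\hat T+\frac g{2\bar n}\hat Q\ge\ell z(g)-\frac g2-o(1).
\label{bog}
\end{equation}
Here, with $\zeta(\varepsilon)=\frac12(\sqrt{\varepsilon^2+2g\varepsilon}
-\varepsilon)$,
\begin{equation}
z(g)=\frac1\pi\int_0^\pi\zeta\big(4J\sin^2\tfrac k2\big)\,dk
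=\frac g2-gF\Big(\frac g{2J}\Big).
\end{equation}
The integral is elementary in the variable $\cos(k/2)$, and $0\le z'\le1/2$.
Bounds of this type are well known~\cite{seiringer}; we include a short proof.

Let $\nabla$ be the difference matrix of the window. The matrix
$\varepsilon=J\nabla^T\nabla$ has eigenvalues $4J\sin^2(\pi l/2\ell)$,
$l=0,\dots,\ell-1$. Define $\Gamma=\frac12(\sqrt{1+2g/\varepsilon}-1)$ on the
nonconstant modes and $\Gamma=0$ on the constant one. Then
$\varepsilon\Gamma=\zeta(\varepsilon)$ and
$\varepsilon(\Gamma+\Gamma^2)\le g/2$. For each bond put
\[
\hat\lambda_j=\frac{(\nabla\Gamma\hat\xi)_j}{\bar n},\quad
\chi_j=\frac{(\nabla\Gamma\nabla^T)_{jj}}{\bar n},\quad
\hat S_j=\frac{\hat a_j+\hat a_{j+1}}2,\quad
\hat n'_j=\frac{\hat n_j+\hat n_{j+1}}2 .
\]
We have $[\hat\lambda_j,\hat a_{j+1}^\dagger\hat a_j]
=\chi_j\hat a_{j+1}^\dagger\hat a_j$ and
$\hat S_j^\dagger\hat S_j\le\hat n'_j$. Expanding
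$(\hat D_j+\hat S_j\hat\lambda_j)^\dagger(\hat D_j+\hat S_j\hat\lambda_j)\ge0$
therefore gives
\[
(1+\chi_j/2)\hat D_j^\dagger\hat D_j\ge
\chi_j\hat n'_j-\hat\lambda_j(\nabla\hat\xi)_j-\hat\lambda_j^2\hat n'_j .
\]
We sum over the bonds and use $|\hat n'_j-\bar n|\le\hat Q^{1/2}$ to get
\begin{equation}
\hat L+\frac C{\bar n}\hat T\ge{\rm tr}\,\zeta(\varepsilon)
-C\Big(\frac{\hat Q^{1/2}}{\bar n}+\frac{\hat Q^{3/2}}{\bar n^2}\Big),
\label{square}
\end{equation}
where $C$ may depend on $\ell$.

It suffices to consider an eigenstate of $\hat L$ with a definite atom number
and eigenvalue $E\le\ell g/2$. In such a state
$\langle\hat T\rangle\le E$ and $\langle\hat Q\rangle\le\ell\bar n$, so the
atom number and the hopping matrix elements are $O(\bar n)$. One hop changes
$Q$ by at most $C(1+Q)^{1/2}$. Hence
\[
\frac g{2\bar n}\langle\hat Q^3\rangle-E\langle\hat Q^2\rangle
\le\langle\hat Q(\hat L-E)\hat Q\rangle
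=\tfrac12\langle[\hat Q,[\hat T,\hat Q]]\rangle
\le C\bar n\langle1+\hat Q\rangle .
\]
By H\"older's inequality $\langle\hat Q^3\rangle\le C\bar n^3$, and the error
terms in Eq.~(\ref{square}) are $O(\bar n^{-1/2})$. As $\zeta$ is increasing
and at most $g/2$, we have ${\rm tr}\,\zeta(\varepsilon)\ge\ell z-g/2$. This
proves Eq.~(\ref{bog}).

\subsection{Two-component BEC: lower bound}

We choose a small $\eta$, then a sufficiently small $\tau\le\eta^2$, then a
sufficiently large $\ell\ge1/\eta$, and finally take the limit (\ref{limit}).
From now on $C$ is independent of $\eta$, $\tau$ and $\ell$, while $O(\cdot)$
and $o(\cdot)$ refer to the last limit. Write $W_j=W_{\rho_j}(y_j)$. Since
$|w(y_j)|\le C(1+W_j)$, dropping the kinetic energy gives
\begin{equation}
\hat{\mathcal H}\ge\tfrac12\nu\mu\sum_{|j|\le R}W_j-CR .
\label{crude}
\end{equation}

Let $I$ be the set of sites with $\rho_j\ge\eta$. We call a site of $I$ good
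if $W_j\le\tau$ and bad otherwise, and denote the number of bad sites by
$n_{\rm bad}$. At a good site $y_j$ is within $C\sqrt\tau$ of one of the
wells, whose index is the type of the site. To each configuration of
occupation numbers we assign the set $A$ of those $x\in[-1,1]$ for which the
good site nearest to $Rx$ has type 2. If there is no good site, $A$ is empty.

Consider all windows $\Lambda$ of $\ell$ consecutive sites which meet $I$, and
let $\hat{\mathcal H}_\Lambda$ contain the sites and internal bonds of
$\Lambda$. Each site of $I$ lies in $\ell$ windows and each bond in fewer. The
bond terms are positive, and $V_j\ge-C$ at the at most $C\eta R$ other sites
with $|j|\le R$. Therefore
\begin{equation}
\hat{\mathcal H}\ge\frac1\ell\sum_\Lambda\hat{\mathcal H}_\Lambda-C\eta R .
\label{slide}
\end{equation}
If $r$ is the value of $\rho$ anywhere in $\Lambda$, then $r\ge\eta/2$ and
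\begin{equation}
W_j\ge(1-\eta)W_r(y_j)-C\ell^2/(\eta R^2).
\label{freeze}
\end{equation}
The last term is $o(1)$ even after multiplication by $\nu$. The operator
$\hat{\mathcal H}_\Lambda$ conserves the number of atoms of each species in
$\Lambda$, so we may bound it separately in each sector.

\textit{Pure sectors.} Suppose that $\Lambda$ contains at most $\tau\nu$ atoms
of species 2. Then $y_2\le\tau$ at each of its sites, and for small $\tau$
\begin{align*}
W_r(y)&=\tfrac12(y_1-r)^2+Ky_2(y_1-r)+(K-1)ry_2+\tfrac12y_2^2\\
&\ge\tfrac12(1-\eta)(y_1-r)^2+\tfrac12(K-1)ry_2 .
\end{align*}
Also $|w(y)-w(y^{(1)})|\le C(|y_1-r|+|y_1-r|^2+y_2)$. It follows that
\[
V_j\ge\tfrac12(1-3\eta)\nu\mu(y_{1j}-r)^2+w(y^{(1)})-o(1).
\]
We drop the hopping of species 2 and apply Eq.~(\ref{bog}) with
$\bar n=\nu r$ and $g=(1-3\eta)\mu r$. The same argument applies with the
species exchanged. Because $z(\mu r)+w(y^{(i)})=e_i(r)+o(1)$ for $J=J_i$, in a
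pure sector of species $i$
\begin{equation}
\hat{\mathcal H}_\Lambda\ge\ell e_i(r)-C\eta\ell .
\label{pure}
\end{equation}
All good sites of such a window have type $i$.

\textit{Mixed sectors.} Suppose that both numbers exceed $\tau\nu$. For
constant $\rho_j=r$, the energy $E_\Lambda$ grows at infinity and vanishes
only at the two uniform pure configurations. By compactness and
Eq.~(\ref{freeze}), in the mixed sectors $E_\Lambda$ exceeds a positive
constant independent of $\nu$ and $R$. For large $\nu$, Eq.~(\ref{kin}) then
gives
\begin{equation}
\hat{\mathcal H}_\Lambda\ge(1-\eta)\nu E_\Lambda-C\ell/\eta
\ge(1-2\eta)\nu E_\Lambda+\ell\max_{i,\,r\le1}|e_i(r)| .
\label{mixed}
\end{equation}

We insert Eqs.~(\ref{pure}) and (\ref{mixed}) in Eq.~(\ref{slide}). Every good
site receives at least the bulk energy of its type, up to $C\eta$, so the bulk
terms add up to at least $R\mathcal B(A)-Cn_{\rm bad}-C\eta R$. We average the
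resulting inequality and Eq.~(\ref{crude}) with weights $1-\eta$ and $\eta$.
Using $\sum_jW_j\ge\tau n_{\rm bad}$, we find for large $\nu$
\begin{equation}
\hat{\mathcal H}\ge R\mathcal B(A)-C\eta R
+\nu\Big[\frac{1-3\eta}\ell\sum_{\Lambda\ {\rm mixed}}E_\Lambda
+\frac{\eta\mu\tau}4n_{\rm bad}\Big].
\label{bracket}
\end{equation}

Each wall $x$ of $A$ lies between successive good sites $j<j'$ of different
types. If $j'-j>\eta\ell$, the bad sites between them contribute at least
$\eta\mu\tau(\eta\ell-1)/4$ to the bracket, which exceeds $\sigma(1)$ for
large $\ell$. Otherwise, at least $(1-\eta)\ell$ windows contain both sites,
and all of these are mixed. Continue $y_j,\dots,y_{j'}$ on either side by the
wells for $r=\rho(x)$. This produces a trial sequence for $\sigma(r)$, in
which the two end sites and the two added bonds cost at most
$C\sqrt\tau+o(1)$. For small $\tau$, Eq.~(\ref{freeze}) then shows that the
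bonds and sites between $j$ and $j'$ carry a classical energy of at least
$(1-2\eta)\sigma(r)$. Different walls use disjoint bonds and sites. We arrive
at the operator inequality
\begin{equation}
\frac{\hat{\mathcal H}}R\ge(1-C\eta)\frac\nu RP(A)+\mathcal B(A)-C\eta ,
\label{lower}
\end{equation}
whose right side is diagonal in the occupation numbers.

\subsection{Two-component BEC: upper bound}

It is enough to consider an admissible set $A$ with finitely many walls. Walls
accumulating at $\pm1$ can be removed, and the constraint restored by moving
one wall, with an arbitrarily small change in $\mathcal F$. Fix $0<\theta<1$
and a block length $\ell$.

Let $\bar y_j$ be the profile of $A$, replaced on a fixed number of sites near
each wall by a nearly optimal sequence for $\sigma$. Since
$\sum_j(\sqrt{\rho_{j+1}}-\sqrt{\rho_j})^2\to0$, we can arrange that
$E_{\mathbb Z}(\bar y)\le P(A)+\theta+o(1)$. By moving one wall through $o(R)$
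sites, we can also arrange that $\sum_j\bar y_{ij}=N_i/\nu+O(1)$ for both
species. We write
\[
\hat a_{ij}=\sqrt\nu\,u_{ij}+\hat\varphi_{ij},\qquad
u_{ij}^2=(1+s_i)\bar y_{ij},\qquad
\hat\varphi=(\hat X+{\rm i}\hat Y)/\sqrt2 .
\]
Cover the sites $|j|\le R$ away from the walls by disjoint blocks of length
$\ell$, leaving $O(1)$ sites over. In each block put the fluctuations of the
species present in the centered pure Gaussian state with
\[
\langle\hat X\hat X^T\rangle=\tfrac12\Xi,\qquad
\langle\hat Y\hat Y^T\rangle=\tfrac12\Xi^{-1},\qquad
\Xi=\max\Big(\theta,\sqrt{\frac\varepsilon{\varepsilon+2\mu r}}\Big).
\]
Here $\varepsilon$ is the matrix of Sec.~\ref{single} and $r$ is the value of
$\rho$ at the center of the block. All other fluctuation modes are in the
vacuum. The depletion is at most $1/(4\theta)$ per site, so we can choose
$s_i=O(1/R+1/\nu)$ such that $\langle\hat N_i\rangle=N_i$ exactly.

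At a site of a block,
$\hat n-\nu\rho_j=\nu s_i\rho_j+\sqrt{2\nu}\,u\hat X
+\hat\varphi^\dagger\hat\varphi$. Odd moments vanish and $\nu s_i^2\to0$, so
that $\langle\hat V_j\rangle=\frac12\mu r\Xi_{jj}+w(y^{(i)})+o(1)$. The
fluctuation energy of the block is thus
\[
{\rm tr}\big[\tfrac14\varepsilon(\Xi+\Xi^{-1}-2)+\tfrac12\mu r\Xi\big]
\le\ell z(\mu r)+C\theta\ell .
\]
Indeed, without the cutoff $\theta$ each mode contributes
$\zeta(\varepsilon)$, and the cutoff adds at most $C\theta$. The fluctuations
on a bond between blocks cost at most $C/\theta$. Each leftover site adds
$O(1)$ to its classical energy. Altogether,
\begin{equation}
\langle\hat{\mathcal H}\rangle/R\le\mathcal F(A)+C\theta+C/(\ell\theta)+o(1).
\label{trial}
\end{equation}

It remains to fix the atom numbers. The constant vector of a block is an
eigenvector of $\Xi$ with eigenvalue $\theta$, $\Xi\le1$, and $u$ varies by
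$o(1)$ in a block. The variance of $\hat N_i$ is therefore
\[
\nu\sum_{\rm blocks}u^T\Xi u+O(\nu+R)\le C\theta R^2+o(R^2).
\]
Moreover, for any atom numbers $N_1'$ and $N_2'$,
\begin{equation}
E_0(N_1,N_2)\le E_0(N_1',N_2')+C\sum_i|N_i-N_i'| .
\label{lip}
\end{equation}
To see this, first remove the excess atoms. This does not raise the energy,
since $\hat H$ is a sum of positive normal ordered terms and hence
$\sum_j\hat a_{ij}^\dagger\hat H\hat a_{ij}\le\hat N_i\hat H$. Then add the
missing atoms one at a time, as distinguishable particles, each on a site with
$|j|\le R$ and mean occupation at most $\nu$. Each addition costs at most $C$.
This is permitted because the bosonic ground state energy equals the lowest
energy without any symmetry restriction~\cite{lieb_seiringer}.

Averaging Eq.~(\ref{lip}) over the trial state gives
$E_0\le\langle\hat H\rangle+C\sqrt\theta R+o(R)$. We use Eq.~(\ref{trial}),
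and let $\ell\to\infty$ and then $\theta\to0$. This proves the upper bound in
Eq.~(\ref{main}).

\subsection{Density profiles}

By the upper bound and Eq.~(\ref{crude}), $R^{-1}\sum_jW_j$ tends to zero in
mean in the ground state. The bad sites therefore form a vanishing fraction of
the cloud. Since $y_1+y_2\le C(1+W)$, they also hold a vanishing fraction of
the atoms. On the good sites $y_j$ is within $C\eta$ of the profile of $A$,
and these sites account for all but a fraction $C\eta$ of the $N$ atoms. So,
with probability tending to one, the measured profile is within $C\eta$ of
that of $A$ in $L^1$, and $|\int_A\rho\,dx-m_2|\le C\eta$.

Now consider any sets $A_n$ with $\int_{A_n}\rho\,dx\to m_2$, and nonnegative
numbers $\kappa_n\to\kappa$. Then
$\liminf[\kappa_nP(A_n)+\mathcal B(A_n)]\ge\min\mathcal F$, with strict
inequality if $A_n$ stays away from the minimizers. For $\kappa>0$ this holds
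because a bound on $P$ bounds the number of walls in every compact part of
$(-1,1)$. A subsequence then converges in $L^1$, and $P$ is lower
semicontinuous. The same argument shows that minimizers exist. For $\kappa=0$
the claim is trivial if $h\equiv0$. Otherwise $h$ is analytic and nonconstant
for $r>0$, so there is a level $h_*$ for which $A_*=\{x:h(\rho(x))<h_*\}$
satisfies the constraint. The claim then follows from the bathtub
identity~\cite{lieb_loss}
\begin{equation}
\mathcal B(A)-\mathcal B(A_*)=\mu\int_{A\triangle A_*}|h(\rho)-h_*|\rho\,dx
+\mu h_*\Big(\int_A\rho\,dx-m_2\Big).
\label{bath}
\end{equation}

We let $\eta\to0$ sufficiently slowly along the limit (\ref{limit}) and take
the ground state expectation of Eq.~(\ref{lower}). Its right side is uniformly
bounded below, so we get the lower bound in Eq.~(\ref{main}). If $A$ stayed
away from the minimizers with a probability not tending to zero, the energy
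would exceed the upper bound. This proves Result 1 for the BH model.

For the DNLSEs we may take nonnegative amplitudes. The energy is then given by
$\nu E_\Lambda$ and the term $-b\mu y_2^2$ of $w$. The same proof applies with
$z=0$ and $\hat\varphi=0$, and Sec.~\ref{single} is not needed.

\section{Results and discussions}
\label{results}

By Result 1, the ground state geometries in the limit (\ref{limit}) are the
minimizers of $\mathcal F$. Quantum fluctuations affect them only through the
function $G$ of Eq.~(\ref{field}). In particular, \textit{for $J_1=J_2$ the
exact and mean-field problems have the same minimizers}.

\subsection{Ground state geometry without fluctuations}
\label{mf}

Let $\kappa>0$. We label positions by the number of atoms to their left,
\[
m=\int_{-1}^x\rho\,dx=\tfrac13(1+x)^2(2-x)\in[0,M],
\]
and regard $\rho$ and $\Sigma=\sigma(\rho)$ as functions of $m$. Both are
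symmetric about $M/2$ and increase towards it. The ratio
$\rho^2/m=3(1-x)^2/(2-x)$ is strictly decreasing. By Eq.~(\ref{sigma}),
$\Sigma(m)/m$ is therefore strictly decreasing on the left half, and it
clearly is so on the right half. Hence
\begin{equation}
\Sigma(m+m')<\Sigma(m)+\Sigma(m')\qquad(m,m'>0,\ m+m'\le M).
\label{sub}
\end{equation}
The role of subadditivity in weighted isoperimetry on the line is known from
the work of Bobkov and Houdr\'e~\cite{bobkov}. We need a version which
includes buoyancy.

\textit{If $\phi$ is continuous and nondecreasing and $a>0$, every minimizer
of $aP(X)-\int_X\phi(\rho)\,dm$ among sets $X\subset[0,M]$ of given length is
an interval.}

To prove this, let $[\alpha,\beta]$ be a component of $X$ nearest to $M/2$.
Suppose that a part of $X$ of length $m'>0$ lies to its left, and let
$\alpha'<\alpha$ be the right end of that part. The choice of the component
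implies $m'\le\alpha'\le M/2$ and $\alpha\le M-\alpha'$. Replace this part
first by $[\alpha'-m',\alpha']$ and then by $[\alpha-m',\alpha]$. Neither step
moves any point farther from the center, so the integral of $\phi$ does not
decrease. By Eq.~(\ref{sub}) and symmetry,
\[
\Sigma(\alpha-m')=\Sigma(M-\alpha+m')<\Sigma(\alpha)+\Sigma(m')
\le\Sigma(\alpha)+\Sigma(\alpha').
\]
Thus $P$ strictly decreases, which is a contradiction. The right side is
treated by reflection.

Now let species $i$ fill $[\alpha,\alpha+m_i]$, and put $\bar m_i=M-m_i$. By
symmetry we take $0\le\alpha\le\bar m_i/2$. The geometry is side-by-side for
$\alpha=0$. Otherwise it is a sandwich, whose middle domain need not be
centered. Relative to $\alpha=0$, the changes in $P$ and in the integral of
$\phi$ are
\begin{subequations}
\begin{align}
p_i(\alpha)&=\Sigma(\alpha)+\Sigma(\bar m_i-\alpha)-\Sigma(\bar m_i),\\
q_i^\phi(\alpha)&=\int_0^\alpha
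\big[\phi(\rho(m+m_i))-\phi(\rho(m))\big]dm .
\end{align}
\end{subequations}
In the integrand $\rho(m+m_i)>\rho(m)$ for $m<\bar m_i/2$. We write $q_i$ for
the case $\phi(r)=r$, so that $0<q_i\le\alpha$ for $\alpha>0$. Since
$\Sigma(m)/m$ decreases, $\Sigma(\bar m_i-\alpha)\ge
(1-\alpha/\bar m_i)\Sigma(\bar m_i)$ and
\begin{equation}
p_i(\alpha)\ge c_i\alpha,\qquad
c_i=\frac{2\Sigma(\bar m_i/2)-\Sigma(\bar m_i)}{\bar m_i}>0 .
\end{equation}
The thresholds
\begin{equation}
\beta_i=\frac\kappa\mu\inf_{0<\alpha\le\bar m_i/2}
\frac{p_i(\alpha)}{q_i(\alpha)}\ge\frac{\kappa c_i}\mu
\end{equation}
are therefore positive. For $h=-br$ we apply the interval property to species
2 if $b\ge0$, and to species 1 if $b<0$. The energy relative to $\alpha=0$ is
$\kappa p_i-\mu|b|q_i$, and we obtain the following classification.

\textit{Result 2. For $\kappa>0$ the mean-field ground state has at most three
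domains. It is side-by-side for $-\beta_1<b<\beta_2$. It is a sandwich with
species 1 in the middle for $b<-\beta_1$, and with species 2 in the middle for
$b>\beta_2$.}

For $\kappa=0$, Eq.~(\ref{bath}) gives a centered sandwich for every $b\ne0$,
and the species exchange their positions abruptly at $b=0$.

\subsection{Effect of quantum fluctuations}

\subsubsection{Buoyancy due to the zero-point energy}

From here on $J_1<J_2$, so that $t_1>t_2$. With $s=\sqrt t$ define
$\psi(t)=tF'(t)=(s-\arctan s)/(\pi s^2)$. Differentiation gives
$\psi''=Z(s)/(2\pi s^6)$, where
\[
Z=4(s-\arctan s)-\frac{s^3(3+5s^2)}{2(1+s^2)^2},\qquad
Z'=\frac{s^2(3s^4-6s^2-1)}{2(1+s^2)^3}.
\]
The function $Z$ decreases from zero until $s^2=1+2/\sqrt3$ and then increases
to infinity. So $\psi''$ changes sign exactly once, from negative to positive,
at a point $t_*>2$; its value is $t_*\approx5.0$. Next,
\begin{equation}
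rG'(r)=\psi(t_1r)-\psi(t_2r),\qquad
r^2G''(r)=\int_{t_2r}^{t_1r}t\psi''(t)\,dt .
\end{equation}
The last integral is negative for $r\le t_*/t_1$, positive for
$r\ge t_*/t_2$, and strictly increasing in between. Hence $G$ is strictly
concave below a single point $r_*=\mu_*/\mu$ and strictly convex above it. The
energy $\mu_*$ depends only on $J_1$ and $J_2$, and
$2t_*J_1<\mu_*<2t_*J_2$.

We also have $4\pi\psi'(2)=\arctan\sqrt2-2\sqrt2/3>0$, so $\psi'>0$ on
$(0,2]$. For $\mu\le4J_1$ the function $G$ is thus concave and increasing on
$[0,1]$. Using $s-\arctan s\le s^3/3$ for the second bound, we get
\begin{equation}
G'(r)\ge\delta\equiv\psi(t_1)-\psi(t_2)>0,\qquad
G(r)\le\gamma\sqrt r,\qquad
\gamma=\frac2{3\pi}\big(\sqrt{t_1}-\sqrt{t_2}\big).
\label{Gbounds}
\end{equation}
In this regime the fluctuations push the more mobile species outwards.

\subsubsection{Transition between sandwich and side-by-side profiles}

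\textit{Result 3. Let $\kappa>0$ and $\mu\le4J_1$, and put
$d=\mu\gamma^2/(4\kappa c_1)$. If $d<\min(\delta,\beta_2)$, then for}
\begin{equation}
\beta_2<b<\beta_2+\delta-d
\label{window}
\end{equation}
\textit{the mean-field ground state is a sandwich and the exact ground state
is side-by-side. Whatever the value of $d$, for
$-\beta_1<b<\min(\delta-\beta_1,\beta_2)$ the mean-field ground state is
side-by-side and the exact one is a sandwich.}

The condition on $d$ holds for all large $\kappa$. It also holds for any given
$\kappa>0$ when $J_2-J_1$ is small enough, because $\delta$ is of first order
in this difference and $d$ is of second order.

The difficulty in the proof is that $h$ need not be monotone, since $G'$
diverges at the edge of the cloud. For an admissible set, let $\Delta P$ and
$\Delta_f$ be the changes in $P$ and in $\mu\int_Af(\rho)\,dm$ relative to the
side-by-side geometry. The interval property with $\phi=0$ shows that
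$\Delta P>0$ for every other geometry. It also gives
\begin{subequations}
\begin{align}
\Delta_f&\ge-(v/\beta_2)\kappa\,\Delta P
&&\text{if }-v\le f'\le0,\\
\Delta_f&\ge-(\mu/c_1)[f(1)-f(0)]\,\Delta P
&&\text{if }f'\ge0 .
\end{align}
\end{subequations}
Indeed, each inequality needs to be checked only when species 2 or species 1,
respectively, fills an interval. The first then follows from
$q_2^{-f}\le vq_2$, and the second from $q_1^f\le[f(1)-f(0)]\alpha$.

For $b>0$ we split $h=h_++h_-$, where $h_+'=\max(h',0)$ and
$h_-'=\min(h',0)$. By concavity and Eq.~(\ref{Gbounds}), the total increase of
$h_+$ is $\max h\le\gamma^2/(4b)$, and $h_-'\ge-\max(b-\delta,0)$. Therefore
\[
\kappa\Delta P+\Delta_h\ge\kappa\Delta P
\Big[1-\frac{\max(b-\delta,0)}{\beta_2}-\frac db\Big].
\]
In the range (\ref{window}) the bracket is positive. For $b\le\delta$ this
follows from $d<\beta_2<b$, and for $b>\delta$ from $b-\delta+d<\beta_2<b$.
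The side-by-side geometry is thus the only minimizer, up to reflection.

If instead $b<\delta-\beta_1$, then $h'\ge\delta-b>\beta_1$, and species 1
fills an interval. For some $\alpha>0$ we have
$\kappa p_1<\mu(\delta-b)q_1\le\mu q_1^h$, so the minimizer is a sandwich.
Comparison with Result 2 completes the proof.

The window (\ref{window}) has width $2(\delta-d)/\nu$ in $U_{22}/U_{11}$. The
$^{87}$Rb-$^{85}$Rb parameters of Ref.~\cite{suthar} correspond to
$\nu\approx8$, $R\approx19$ and $\gamma\approx4\times10^{-3}$, and the
transition reported there lies at $b\approx-2$. Our limit need not be accurate
for so small a system. However, $G$ is far smaller than $|b|$ there, and by
Result 2 a side-by-side ground state exists without fluctuations. Imaginary
time propagation from uniform amplitudes, which was used for the mean-field
profiles, conserves parity and cannot reach that state. This suggests, but does
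not prove, that the particular transition seen in Ref.~\cite{suthar} has a
mean-field origin.

\subsubsection{Position swapping through five and seven domains}

In very long clouds the fluctuations create new geometries. Define
$r_i\in(0,1)$ by $\int_{\rho>r_i}\rho\,dx=m_i$, and put
\begin{equation}
b_1=\frac{G(1)-G(r_1)}{1-r_1},\qquad b_2=\frac{G(r_2)}{r_2}.
\end{equation}

\textit{Result 4. For $\kappa=0$ the exact ground state geometry is unique and
symmetric, varies continuously with $b$, and has at most seven domains. If
$\mu\le\mu_*$, then $b_1<b_2$ and the order of the species along the trap is}
\begin{equation}
2\,|\,1\,|\,2\quad(b\le b_1),\qquad
2\,|\,1\,|\,2\,|\,1\,|\,2\quad(b_1<b<b_2),\qquad
1\,|\,2\,|\,1\quad(b\ge b_2).
\label{five}
\end{equation}
\textit{If $\mu>\mu_*$, seven domains occur on a nonempty open set of
parameters $(b,m_2)$. At fixed values of the other parameters and small
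$\kappa>0$, the number of domains is at least that for $\kappa=0$. For small
enough $\kappa$ no value of $b$ gives a side-by-side ground state.}

By Eq.~(\ref{bath}) the unique minimizer is $A_*=\{h(\rho)<h_*\}$, which is
symmetric and depends continuously on $b$ in $L^1$. Since $h''$ has only one
zero, Rolle's theorem allows at most three solutions of $h(r)=h_*$. There are
thus at most six walls.

For $\mu\le\mu_*$ the function $h$ is strictly concave on $[0,1]$, so species 1
occupies a single interval of values of $\rho$. This interval is $(r_1,1)$
exactly when $h(1)\ge h(r_1)$, that is, when $b\le b_1$. It is $(0,r_2)$
exactly when $h(0)\ge h(r_2)$, that is, when $b\ge b_2$. Strict concavity and
$G(0)=0$ give $b_1<G(1)<b_2$. Between the two thresholds the interval reaches
neither $0$ nor $1$. Species 2 then fills both the center and the edges, which
proves Eq.~(\ref{five}).

For $\mu>\mu_*$ the derivative $G'$ has a strict minimum at $r_*<1$. If $b$ is
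slightly larger than $G'(r_*)$ and $h_*=h(r_*)$, then $h-h_*$ changes sign
three times in $(0,1)$. This persists under small changes of $b$ and $h_*$.
As $m_2$ is continuous in both and strictly increasing in $h_*$, it persists
under small changes of $(b,m_2)$.

Finally, a minimizer $A$ for $\kappa>0$ satisfies
$\mathcal B(A)-\mathcal B(A_*)\le6\kappa\sigma(1)$. By Eq.~(\ref{bath}) it
converges to $A_*$ as $\kappa\to0$, and so eventually has at least as many
domains. For the side-by-side set the difference
$\mathcal B(A)-\mathcal B(A_*)$ is positive, is continuous in $b$, and diverges
as $|b|\to\infty$. It therefore exceeds $6\kappa\sigma(1)$ for all $b$ once
$\kappa$ is small. This proves Result 4.

The mechanism is simplest for $\mu\ll J_1$, where
$h\simeq\gamma\sqrt r-br$, $b_1\simeq\gamma/(1+\sqrt{r_1})$ and
$b_2\simeq\gamma/\sqrt{r_2}$. The zero-point term dominates in the dilute edges
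and the mean-field term in the dense center, so the buoyancy reverses its
direction inside the cloud. A related reversal arrests the three-component
bubble of Ref.~\cite{edler}. The seven-domain state needs a second reversal,
which comes from the finite band width of the lattice.

\section{Conclusions}
\label{conc}

We have derived the ground state geometry of a trapped immiscible TBEC directly
from the BH Hamiltonian, in the limit of a long cloud with large filling. For
unequal tunneling amplitudes the zero-point energy acts as an additional
buoyancy. It drives transitions between the sandwich and side-by-side
geometries in both directions, within explicit ranges of the intraspecies
interaction. In very long clouds it replaces the abrupt position swapping by a
continuous one, and gives ground states with five or seven domains, whereas
mean-field theory allows at most three. These changes displace a finite
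fraction of the atoms, although they occur in a range of $U_{22}/U_{11}$ of
order $1/\nu$. Error bounds at small filling and the effect of temperature
remain open.

\end{document}
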